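\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist} \item[]{\bf Proof.}}
{\par\hfill $\square$\end{trivlist}}

\newcommand{\dist}{{\rm dist}}
\newcommand{\Lone}{{{\rm L}^1}}
\newcommand{\Ltwo}{{{\rm L}^2}}
\newcommand{\Linfty}{{{\rm L}^\infty}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{{\cal M}}
\newcommand{\W}{{\cal W}}
\newcommand{\ddc}{{{\rm dd}^{\rm c}}}
\newcommand{\dc}{{{\rm d}^{\rm c}}}
\renewcommand{\d}{{\rm d}}

\title{Exponential mixing and central limit theorem for surface maps
with equal dynamical degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

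\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a meromorphic self-map of a compact K\"ahler surface whose
topological degree $d\geq 2$ equals its first dynamical degree. Under two
non-degeneracy conditions we prove an alternative of Furstenberg type. Either
a slice of the Green current is uniformly distributed on the fibers of all
iterates, or preimages equidistribute towards an expanding measure of maximal
entropy which is exponentially mixing and satisfies the central limit theorem.
We show how a single repelling cycle can exclude the first case.
\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler surface with $\int\omega^2=1$, and let
$f$ be a dominant meromorphic self-map of $X$. Denote by $d_t$ its topological
degree and by $d_1$ its first dynamical degree. When $d_t>d_1$, the measures
$d_t^{-n}f^{n*}(\omega^2)$ converge to a measure of maximal entropy
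\cite{Guedj,DS}. Dinh and Sibony \cite{DS} proved that it is exponentially
mixing and satisfies the central limit theorem (CLT). Their rate is essentially
$(d_1/d_t)^{n/2}$. When $d_t<d_1$, one looks instead for a saddle measure
$T\wedge S$, where $T$ is the Green current and $S$ is another positive closed
current \cite{BD,DDG}.

This article is about the remaining case $d_1=d_t=:d\geq 2$, where the action
on cohomology provides no contraction. The product of a rational fraction and
a rotation shows that equidistribution and mixing can fail. Guedj asked whether
all these maps preserve a fibration. Kaschner, P\'erez and Roeder \cite{KPR}
found counterexamples and asked about their measures of maximal entropy. For a
map $f$ of $\P^2$ with equal algebraic and topological degrees, Diller, Liu and
Roeder \cite{DLR} found an open set of automorphisms $A$ such that $A\circ f$
has a repelling and a saddle measure of maximal entropy. We know of no general
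result on decay of correlations for this class.

Let $I$ be the indeterminacy set of $f$ and $I'$ the set of points to which $f$
contracts a curve. Both are finite. We call $f$ {\it tame} if:
\begin{itemize}
\item[(T1)] the orbit of each $q\in I'$ avoids $I$, and
$-\log\dist(f^n(q),I)\leq e^{o(n)}$;
\item[(T2)] for some $N$, the diameters of the generic fibers of $f^N$ are
bounded below by a positive constant.
\end{itemize}
Condition (T1) is of the same kind as the one of Bedford and Diller \cite{BD}.
It is void if no curve is contracted. Call a probability measure {\it neutral}
if it has the form $T\wedge S$ and is uniformly distributed on the fibers of
every iterate of $f$; see Section 2 for the precise definition. Such a measure
looks at the same time like a saddle measure and like a repelling one. We prove
that it is the only possible obstruction.

\medskip\noindent
{\it Assume that $d_1=d_t=d\geq 2$, and that $f$ is tame and has no neutral
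measure. Then $d^{-n}f^{n*}(\omega^2)$ converge exponentially fast to an
invariant measure $\mu$ of maximal entropy, with no mass on pluripolar sets.
There are $C>0$ and $0<\rho<1$ such that
$$|\langle\mu,(\psi\circ f^n)\varphi\rangle-\langle\mu,\psi\rangle
\langle\mu,\varphi\rangle|\leq C\rho^n\|\psi\|_\infty\|\varphi\|_\Lip$$
for $n\geq 0$, $\psi$ bounded and $\varphi$ Lipschitz. The CLT holds for
H\"older observables which are not coboundaries. Moreover $\mu$ is expanding:
for some $c>0$, $\mu\{\|(Df^n)^{-1}\|\geq e^{-cn}\}$ tends to $0$.}

\medskip\noindent
These are Theorems 5.1, 6.1, 6.3 and Corollary 6.2. Note that the expansion is
not visible in cohomology, since the usual lower bound
$\frac12\log(d_t/d_1)$ for the Lyapunov exponents is zero here.

The hypotheses can be checked on one periodic orbit. We call a repelling
periodic point {\it generic} if its unramified iterated preimages are not
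contained in a proper analytic set. Theorem 7.1 gives the following.

\medskip\noindent
{\it Assume that $d_1=d_t\geq 2$ and that {\rm (T1)} holds. If $f$ has a
generic repelling periodic point, each neighbourhood of which has a dense image
under some iterate, then all the above conclusions hold.}

\medskip
No invariant cone field, trapping region or condition on the recurrence of the
non-contracted critical curves is required. Proposition 7.3 gives examples with
no invariant fibration. Remark 7.4 lists what we do not prove.

The alternative is modelled on the theorems of Furstenberg and Le Page for
random matrices \cite{Furstenberg,LePage}. The closest result is that of Dinh,
Kaufmann and Wu \cite{DKW} on correspondences with equal degrees on a Riemann
surface. There the transfer operator $\Lambda$ strictly decreases the Dirichlet
norm, unless the correspondence is weakly modular. For a map, the identity
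$\Lambda(\varphi\circ f)=\varphi$ rules out such a strict inequality for the
energy along $T$. We keep the d-method and the space $W^{1,2}_*$ of \cite{DS},
but we insert in the Cauchy-Schwarz inequality a weight which is chosen anew at
each step, somewhat as in Dolgopyat's method \cite{Dolgopyat}. The resulting
currents are no longer closed, and the main work is to control them.

Section 2 is devoted to the Green current, Section 3 to these non-closed
currents and Section 4 to the choice of the weights. We construct $\mu$ in
Section 5 and study its statistics in Section 6. Section 7 contains the
criterion and the examples.

\medskip\noindent
{\bf Notations.} We always assume that $d_1=d_t=d\geq2$. In Sections 2--6, $f$
is tame. We normalize $\ddc=i\partial\overline\partial$. The mass of a positive
$(1,1)$-current is $\|Q\|=\int Q\wedge\omega$, and
$m(\varphi):=\int\varphi\,\omega^2$. For functions and forms we put
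$\Lambda:=d^{-1}\sum\gamma^*$, where $\gamma$ runs over the local inverse
branches of $f$ on a Zariski open set. Images and preimages of sets are taken by
means of the graph. The distance to a set is truncated at $1$, and equals $1$ if
the set is empty. The constants $C$ may change from line to line.

\section{Green current and neutral measures}

Let $\M$ be the set of positive measures $\sigma$ on $X$ such that
$\sigma(B(x,r))\leq r$ for every ball. They have bounded mass and no atoms.

\begin{lemma}
Let $K$ be a compact subset of an open set $U\subset X$. Let $Q$ be a positive
$(1,1)$-current on $U$ such that $\ddc Q$ is a measure. Then the restriction of
$Q\wedge\omega$ to $K$ belongs to $C(\|Q\|_U+\|\ddc Q\|_U)\M$, where $C$ depends
only on $K$ and $U$.
\end{lemma}
\begin{proof}
Take coordinates $z$ centered at $x\in K$ and a cut-off function $\chi$ of fixed
size, equal to $1$ near $x$. For $r$ small, $v:=(|z|^2+r^2)^{1/2}$ is p.s.h. and
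$\ddc v\geq (Cr)^{-1}\omega$ on $B(x,r)$. It is bounded, and its ${\cal C}^2$
norm on the support of $\d\chi$ is bounded, uniformly in $r$. Hence
$$(Cr)^{-1}\int_{B(x,r)}Q\wedge\omega\leq\int\chi v\,\ddc Q+C\|Q\|_U.$$
The lemma follows.
\end{proof}

Let $I_n$ be the set of points whose orbit reaches $I$ in at most $n$ steps. By
(T1) it does not meet $I'$, so $\#I_n\leq Cd^n$. Define
$$\ell_n:=1-\log\dist(\cdot,I_n),\qquad \ell:=\ell_0.$$
The {\L}ojasiewicz inequality gives $\|Df\|\leq e^{C\ell}$. The next proof uses
multiplicities as in \cite{DSequi}.

\begin{proposition}
There are $1<\kappa<d$ and $C>0$ such that
$\int\ell\circ f^n\,\d\sigma\leq C\kappa^n$ for all $n\geq0$ and $\sigma\in\M$.
\end{proposition}
\begin{proof}
Put $F:=f^N$, with $N$ as in (T2), and $k:=d^N-1$. Let $J$ be the set of points
to which $F$ contracts a curve. It is contained in $\bigcup_{j<N}f^j(I')$. We
first show that
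\begin{equation}\label{loj}
\dist(x,F^{-1}(y))^k\leq C\,\dist(y,J)^{-C}\,\dist(F(x),y)
\end{equation}
when $y\notin J$ and $F$ is holomorphic at $x$. We may assume that
$\dist(F(x),y)\leq\frac12\dist(y,J)$.

The fibers of $F$, counted with multiplicity, define a meromorphic map $\Phi$
from $X$ to its symmetric product of order $d^N$. It is holomorphic outside $J$.
Fix a Hermitian metric on the target. By the {\L}ojasiewicz inequality, the
derivative of $\Phi$ is bounded by $C\dist(\cdot,J)^{-C}$. So the distance $t$
between $\Phi(F(x))$ and $\Phi(y)$ is bounded by the right hand side of
(\ref{loj}), and we may assume that $t$ is small. By (T2), all multiplicities
are at most $k$ on the closure of the image of $\Phi$. Cover this compact set by
finitely many products of symmetric powers, of orders at most $k$, of coordinate
balls. Let $x_i$ be the points of $\Phi(y)$ in the ball which contains $x$. For
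a linear form $\xi$ of norm $1$, the coefficients of the polynomial
$\prod(s-\xi(x_i))$ are holomorphic functions of the cycle. Since $x$ belongs to
$\Phi(F(x))$, we get $\prod|\xi(x-x_i)|\leq Ct$. We can choose $\xi$ such that
$|x-x_i|\leq C|\xi(x-x_i)|$ for all $i$. This gives (\ref{loj}).

Let $q\in J$. If $\dist(x,q)\leq\exp(-C\sum_{j\leq n}\ell(f^j(q)))$ with $C$
large, the bound on $Df$ gives by induction
$\dist(f^j(x),f^j(q))\leq\frac12\dist(f^j(q),I)$ for $j\leq n$. Thus
$x\notin I_n$, and (T1) implies that $\ell_n(q)\leq e^{o(n)}$. We apply
(\ref{loj}) to the point $y\in I_n$ nearest to $F(x)$. As
$F^{-1}(I_n)\subset I_{n+N}$, we obtain
$$\ell_n\circ F\leq k\,\ell_{n+N}+e^{o(n)}.$$
In the same way, without (T2), $\ell_n\circ f\leq d\,\ell_{n+1}+e^{o(n)}$.
Iterate the first inequality and use the second one fewer than $N$ times. This
yields $\ell\circ f^n\leq k^{n/N}e^{o(n)}\ell_n$. Finally
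$\sigma\{\ell_n>t\}\leq\#I_n\,e^{1-t}$ for $t\geq1$, so
$\int\ell_n\d\sigma\leq C(n+1)$. Any $\kappa$ with $k^{1/N}<\kappa<d$ is
suitable.
\end{proof}

For $\alpha\in H^{1,1}(X,\R)$, let $h_\alpha$ be the harmonic form in $\alpha$.
Write $f=\pi_2\circ\pi_1^{-1}$, where $\pi_1:\Gamma\to X$ is a composition of
blow-ups over $I$ and $\pi_2$ is holomorphic. The $\ddc$-lemma gives
\begin{equation}\label{pull}
\pi_2^*h_\alpha+[E_\alpha]=\pi_1^*h_{f^*\alpha}+\ddc u_\alpha,
\end{equation}
where $E_\alpha$ is a $\pi_1$-exceptional real divisor. We take $u_\alpha$
linear in $\alpha$. It is smooth on $X\setminus I$ and
$|u_\alpha|\leq C\|\alpha\|\ell$.

We need the following facts, see \cite{DF,DDG,Truong}. If $\alpha$ is nef, then
$f^*\alpha$ is nef and $E_\alpha$ is effective. As no contracted curve falls
into $I$, we have $(f^n)^*=(f^*)^n$ on $H^{1,1}$. As $d_1^2>d_t$, the number $d$
is a simple eigenvalue of $f^*$ and the other ones have modulus at most
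$\sqrt d$. So the nef classes $\alpha_n:=d^{-n}f^{n*}\{\omega\}$ converge to a
nef class $\theta$ with $f^*\theta=d\theta$. The {\it Green current} is
$$T:=h_\theta+\ddc g,\qquad g:=\sum_{j\geq0}d^{-j-1}u_\theta\circ f^j.$$

\begin{lemma}
The function $g$ is bounded in $\Lone(\sigma)$, uniformly in $\sigma\in\M$. For
every $\epsilon>0$ there is a continuous function $g_\epsilon$ such that
$\int|g-g_\epsilon|\d\sigma\leq\epsilon$ for all $\sigma\in\M$.
\end{lemma}
\begin{proof}
By Proposition 2.2 the series converges in $\Lone(\sigma)$, uniformly in
$\sigma$. Each partial sum is continuous outside a finite set and has at most
logarithmic growth there. It is enough to cut it off near this set.
\end{proof}

By Lemmas 2.1 and 2.3, for every positive closed $(1,1)$-current $S$ we can
define a distribution $T\wedge S$ by
$$\langle T\wedge S,\varphi\rangle:=\int(\varphi h_\theta+g\,\ddc\varphi)\wedge S.$$
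A probability measure $\nu$ is {\it neutral} if $\nu=T\wedge S$ for such a
current $S$ and if
\begin{equation}\label{neutral}
\langle\nu,\varphi\rangle\leq\mathop{\rm ess\,sup}\Lambda^n\varphi
\quad\mbox{for all $n\geq0$ and all smooth real $\varphi$.}
\end{equation}
By the Hahn-Banach theorem, (\ref{neutral}) means that for each $n$ the measure
$\nu$ is a limit of convex combinations of measures $d^{-n}f^{n*}(\delta_x)$
with $x$ generic.

For example, let $f(z,w)=(R(z),e^{it}w)$ on $\P^1\times\P^1$, where $R$ has no
exceptional point. The product of the equilibrium measure of $R$ with any
probability measure is neutral.

\section{A class of almost closed forms}

We consider currents $Q=\pi_*(W\Theta)$. Here $\pi:Y\to X$ is a surjective
holomorphic map from a smooth compact surface, $W>0$ is a smooth function and
$\Theta$ is a smooth closed semi-positive $(1,1)$-form on $Y$. The presentation
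is part of the data. Such a current is a positive form with $\Lone$
coefficients. Its defect of closedness is recorded by the measure
$$\beta_Q:=\pi_*\big(|\ddc W\wedge\Theta|+W^{-1}\d W\wedge\dc W\wedge\Theta\big).$$
We have $|\ddc Q|\leq\beta_Q$. The Cauchy-Schwarz inequality gives
$\|\d Q\|^2\leq C\|Q\|\,\|\beta_Q\|$. Fix $\kappa<\lambda<d$ and put
$$b(Q):=\sum_{n\geq0}\lambda^{-n}\int\ell\circ f^n\,\d\beta_Q.$$
We say that $Q$ is {\it admissible} if $b(Q)<\infty$. In this case we define
$$\tau(Q):=\int Q\wedge h_\theta+\int g\,\ddc Q.$$
This number plays the role of the mass of $T\wedge Q$. Observe that
$\|\beta_Q\|\leq b(Q)$ and $\int|g|\d\beta_Q\leq Cb(Q)$. So
$|\tau(Q)|\leq C(\|Q\|+b(Q))$.

We use two operations. If $w>0$ is smooth on $X$, we present $wQ$ by replacing
$W$ with $(w\circ\pi)W$. To present $\Lambda Q$, we blow up $Y$ so that $\pi$
factors through $\Gamma$. Then we replace $\pi$ with $f\circ\pi$ and $\Theta$
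with $d^{-1}\Theta$.

\begin{proposition}
If $Q$ is admissible, so are $wQ$ and $\Lambda Q$. There are constants $C_w$ and
$\epsilon_n\to0$, independent of $Q$, such that
\begin{itemize}
\item[\rm(a)] $b(wQ)\leq C_w(\|Q\|+b(Q))$ and $b(\Lambda Q)\leq(\lambda/d)\,b(Q)$;
\item[\rm(b)] $\|\Lambda^nQ\|\leq\tau(Q)+\epsilon_n(\|Q\|+b(Q))$;
\item[\rm(c)] $\tau(Q)\geq0$ and $\tau(\Lambda Q)\leq\tau(Q)$.
\end{itemize}
\end{proposition}
\begin{proof}
The Leibniz rule and the Cauchy-Schwarz inequality give
$\beta_{wQ}\leq C_w(\beta_Q+Q\wedge\omega)$. So the first part of (a) follows
from Lemma 2.1 and Proposition 2.2. The second one follows from
$\beta_{\Lambda Q}=d^{-1}f_*\beta_Q$.

Let $\alpha$ be nef. Pull (\ref{pull}) back to $Y$ and integrate against
$W\Theta$. The divisor contributes a non-negative term. Therefore
\begin{equation}\label{step}
\int\Lambda Q\wedge h_\alpha\leq d^{-1}\int Q\wedge h_{f^*\alpha}
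+d^{-1}\int u_\alpha\,\ddc Q.
\end{equation}
We have $\ddc\Lambda Q=d^{-1}f_*\ddc Q$ and $g=d^{-1}(u_\theta+g\circ f)$. Thus
(\ref{step}) with $\alpha=\theta$ gives $\tau(\Lambda Q)\leq\tau(Q)$. Next we
apply (\ref{step}) to $\Lambda^jQ$ and $\alpha_{n-1-j}$ for $0\leq j<n$, and we
add:
$$\|\Lambda^nQ\|\leq\int Q\wedge h_{\alpha_n}
+\sum_{j<n}d^{-j-1}\int(u_{\alpha_{n-1-j}}\circ f^j)\,\ddc Q.$$
The right hand side differs from $\tau(Q)$ by at most
$$C\|\alpha_n-\theta\|\,\|Q\|+Cb(Q)\Big(\sum_{j<n}(\lambda/d)^j
\|\alpha_{n-1-j}-\theta\|+\sum_{j\geq n}(\lambda/d)^j\Big).$$
This proves (b). Letting $n\to\infty$ in (b), we get $\tau(Q)\geq0$.
\end{proof}

\begin{lemma}
Let $Q_j$ be admissible forms converging weakly to a current $S$, with
$b(Q_j)\to0$. Then $S$ is positive and closed, $T\wedge S$ is a positive
measure, and $\tau(wQ_j)\to\langle T\wedge S,w\rangle$ for every smooth $w>0$.
\end{lemma}
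\begin{proof}
The masses $\|Q_j\|$ are bounded and $\|\d Q_j\|\to0$, so $S$ is positive and
closed. By Lemma 2.1, the measures $Q_j\wedge\omega$ and $S\wedge\omega$ lie in
a fixed multiple of $\M$. For $0<t\leq1$ we have
$$|\ddc(wQ_j)-\ddc w\wedge Q_j|\leq C_w(t^{-1}\beta_{Q_j}+t\,Q_j\wedge\omega).$$
The integral of $|g|$ for this measure is at most $C_w(t^{-1}b(Q_j)+t)$. As $t$
is arbitrary, we deduce that
$$\tau(wQ_j)=\int(wh_\theta+g\,\ddc w)\wedge Q_j+o(1).$$
Lemma 2.3 allows us to replace $g$ with a continuous function, up to an
arbitrarily small error which is uniform in $j$. The convergence follows.
Positivity follows from $\tau(wQ_j)\geq0$.
\end{proof}

\section{Weights}

A {\it weight of order $n$} is a smooth function $w>0$ such that
$\Lambda^n(1/w)\leq1$ almost everywhere. It is then a weight of every larger
order. For such a function and for $\psi\in W^{1,2}$ real, the Cauchy-Schwarz
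inequality on the fibers of $f^n$ gives, almost everywhere,
\begin{equation}\label{CS}
\d(\Lambda^n\psi)\wedge\dc(\Lambda^n\psi)\leq\Lambda^n(w\,\d\psi\wedge\dc\psi).
\end{equation}
The method of \cite{DS} corresponds to $w=1$. {\it From now until the end of
Section 6, we assume that $f$ has no neutral measure.}

\begin{lemma}
There are $0<\eta<1$ and a finite set $\W$ of weights with the following
property. If $Q$ is admissible and
\begin{equation}\label{cone}
\|Q\|\leq2,\qquad\tau(Q)\leq1,\qquad b(Q)\leq\eta,
\end{equation}
then $\tau(wQ)\leq1-\eta$ for some $w\in\W$.
\end{lemma}
\begin{proof}
Choose weights $w_1=1,w_2,\ldots$ which are dense, for the uniform norm, in the
set of weights of all orders. Suppose that the lemma is false. Then there are
forms $Q_j$ satisfying (\ref{cone}) with $\eta=1/j$, such that
$\tau(w_iQ_j)>1-1/j$ for $i\leq j$. Let $S$ be the limit of a subsequence. By
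Lemma 3.2, $\nu:=T\wedge S$ is a probability measure and
$\langle\nu,w\rangle\geq1$ for every weight $w$.

Let $\varphi$ be smooth and real, and let $M$ be the essential supremum of
$\Lambda^n\varphi$. For $s>0$ small, $(1+s(\varphi-M))^{-1}$ is a weight. The
expansion of its integral at $s=0$ gives $\langle\nu,\varphi\rangle\leq M$. So
$\nu$ is neutral, which is a contradiction.
\end{proof}

The following proposition replaces the inequality $d_1<d_t$.

\begin{proposition}
There are $C>0$, $0<\delta<1$ and $L\geq1$ such that all elements of $\W$ have
order $L$ and the following holds. For every admissible $Q_0$ with $b(Q_0)=0$,
there is a sequence $(w_j)_{j\geq1}$ in $\W$ such that the forms
$Q_j:=\Lambda^L(w_jQ_{j-1})$ satisfy $\|Q_j\|\leq C\delta^{2j}\|Q_0\|$.
\end{proposition}
\begin{proof}
By Proposition 3.1(a), there is $C_0$ such that $\|wQ\|+b(wQ)\leq C_0$ whenever
$w\in\W$ and $Q$ satisfies (\ref{cone}). Take $L$ larger than the orders of the
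weights, with
$$\epsilon_LC_0\leq1-\eta,\qquad(\lambda/d)^LC_0\leq\eta(1-\eta).$$
Given $Q$ as in (\ref{cone}), choose $w$ by Lemma 4.1 and put
$Q':=\Lambda^L(wQ)$. Proposition 3.1 gives
$$\|Q'\|\leq2(1-\eta),\qquad\tau(Q')\leq1-\eta,\qquad b(Q')\leq\eta(1-\eta).$$
So $(1-\eta)^{-1}Q'$ satisfies (\ref{cone}) again. We start from
$Q_0/(C\|Q_0\|)$ with $C$ large and iterate. The result holds with
$\delta^2=1-\eta$.
\end{proof}

For such a sequence, put $W_j:=\prod_{i=1}^jw_i\circ f^{(i-1)L}$. Then
\begin{equation}\label{prod}
Q_j=\Lambda^{jL}(W_jQ_0),\qquad\Lambda^{jL}(1/W_j)\leq1.
\end{equation}

\section{Equilibrium measure}

Following \cite{DS}, let $W^{1,2}_*$ be the space of real functions
$\varphi\in W^{1,2}$ such that $\d\varphi\wedge\dc\varphi\leq\Theta$ for some
positive closed current $\Theta$. Put
$\|\varphi\|_*:=|m(\varphi)|+\inf\|\Theta\|^{1/2}$. This space contains the
Lipschitz functions. We borrow the following facts from \cite{DS}. Their proofs
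use no hypothesis on the degrees.
\begin{itemize}
\item A function which is smooth outside a proper analytic set, and whose
differential there is in $\Ltwo$, belongs to $W^{1,2}$ \cite[Prop. 3.1]{DS}.
\item If $\varphi\in W^{1,2}_*$, then $|\varphi|\in W^{1,2}_*$ and
$\d|\varphi|\wedge\dc|\varphi|\leq\d\varphi\wedge\dc\varphi$
\cite[Prop. 4.1]{DS}.
\item The operator $\Lambda$ is bounded on $W^{1,2}_*$ \cite[Lemma 5.3]{DS}.
\end{itemize}

\begin{theorem}
Let $f$ be tame, with $d_1=d_t=d\geq2$ and with no neutral measure. Then
$\mu_n:=d^{-n}f^{n*}(\omega^2)$ converge to a probability measure $\mu$ with no
mass on pluripolar sets. We have $f^*\mu=d\mu$, and $\mu$ is invariant of
maximal entropy $\log d$. There are $C>0$, $0<\rho<1$ and a linear form
$\varphi\mapsto c_\varphi$ on $W^{1,2}_*$ such that
\begin{equation}\label{equi}
\|\Lambda^n\varphi-c_\varphi\|_\Lone\leq C\rho^n\|\varphi\|_*.
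\end{equation}
If $\varphi$ is bounded and continuous outside a proper analytic set, then
$c_\varphi=\langle\mu,\varphi\rangle$.
\end{theorem}

By the Borel-Cantelli lemma, it follows that $d^{-n}f^{n*}(\delta_x)\to\mu$ for
almost every $x$. We need two lemmas.

\begin{lemma}
Let $\varphi\in W^{1,2}_*$ and $R_0:=\d\varphi\wedge\dc\varphi$. There is a
sequence $(w_j)$ in $\W$ such that the forms $R_j:=\Lambda^L(w_jR_{j-1})$
satisfy $\|R_j\|\leq C\delta^{2j}\|\varphi\|_*^2$.
\end{lemma}
\begin{proof}
By the regularization theorem \cite{Demailly,DSreg}, there are smooth positive
closed forms $\Psi_k$, of mass at most $C\|\varphi\|_*^2$, which converge to a
current larger than $R_0$. Apply Proposition 4.2 to each of them. Since $\W$ is
finite, a diagonal extraction lets us assume that, for each $j$, the weight
$w_j$ does not depend on $k$ for $k$ large. By (\ref{prod}), we have for $k$
large
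$$d^{-jL}\int W_j\,\Psi_k\wedge(f^{jL})^*\omega\leq C\delta^{2j}\|\varphi\|_*^2.$$
The form $W_j(f^{jL})^*\omega$ is positive and continuous outside a finite set.
By lower semi-continuity, the same bound holds with $R_0$ in place of $\Psi_k$.
\end{proof}

\begin{lemma}
Keep the above notation. Let $\psi\in W^{1,2}_*$ satisfy
$\d\psi\wedge\dc\psi\leq R_j$. Then $c_\psi:=\lim_i m(\Lambda^{iL}\psi)$ exists,
and $\|\Lambda^{iL}\psi-c_\psi\|_\Lone\leq C\delta^{i+j}\|\varphi\|_*$ for
$i\geq0$.
\end{lemma}
\begin{proof}
Put $\psi_i:=\Lambda^{iL}\psi$. By (\ref{CS}) and induction,
$\d\psi_i\wedge\dc\psi_i\leq R_{i+j}$. The Poincar\'e inequality gives
$$\|\psi_i-m(\psi_i)\|_\Lone\leq C\delta^{i+j}\|\varphi\|_*.$$
Fix a ball $U$ such that $f^L$ is an unramified covering over a neighbourhood of
$\overline U$. Then $\Lambda^L$ is bounded from $\Lone(X)$ to $\Lone(U)$, and
$$\|\psi_{i+1}-m(\psi_i)\|_{\Lone(U)}\leq C\|\psi_i-m(\psi_i)\|_\Lone.$$
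Together with the previous bound for $i$ and $i+1$, this gives
$|m(\psi_{i+1})-m(\psi_i)|\leq C\delta^{i+j}\|\varphi\|_*$. We conclude by
summing a geometric series.
\end{proof}

\noindent{\bf Proof of Theorem 5.1.}
Put $\rho:=\delta^{1/L}$. Lemma 5.3 with $\psi=\varphi$ and $j=0$ gives
(\ref{equi}) for the multiples of $L$. Since $\Lambda$ preserves convergence in
measure, $c_{\Lambda\varphi}=c_\varphi$. Applying the estimate to
$\Lambda^s\varphi$ for $0\leq s<L$, we obtain (\ref{equi}) for all $n$. As
$\langle\mu_n,\varphi\rangle=m(\Lambda^n\varphi)$, the measures $\mu_n$ converge
to a probability measure $\mu$, and $\langle\mu,\varphi\rangle=c_\varphi$ for
$\varphi$ smooth.

For pluripolar sets we argue as in \cite[Prop. 4.7]{DS}. Let $v\leq-2$ be
quasi-p.s.h. By \cite{Demailly}, it is the decreasing limit of smooth functions
$v_k\leq-1$ with $\ddc v_k\geq-C\omega$. The functions $\varphi_k:=-\log(-v_k)$
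satisfy $\d\varphi_k\wedge\dc\varphi_k\leq\ddc\varphi_k+C\omega$, so they are
bounded in $W^{1,2}_*$. Hence $\langle\mu,\varphi_k\rangle$ is bounded, and
$\mu\{v=-\infty\}=0$.

In particular $\mu$ has no mass on proper analytic sets. So
$\langle\mu_n,\varphi\rangle\to\langle\mu,\varphi\rangle$ when $\varphi$ is
bounded and continuous outside such a set. This proves the last assertion. It
applies to $\Lambda\varphi$ with $\varphi$ smooth and gives $f^*\mu=d\mu$,
whence $f_*\mu=\mu$. An invariant measure with constant Jacobian $d$ has entropy
at least $\log d$ \cite{Parry}. The entropy of $f$ is at most
$\log\max(d_1,d_t)=\log d$ \cite{DSreg}.
\hfill$\square$

\section{Mixing, central limit theorem and expansion}

\begin{theorem}
Let $f$, $\mu$ and $\rho$ be as in Theorem 5.1. There is $C>0$ such that
$$|\langle\mu,(\psi\circ f^n)\varphi\rangle-\langle\mu,\psi\rangle
\langle\mu,\varphi\rangle|\leq C\rho^n\|\psi\|_\infty\|\varphi\|_*$$
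for $n\geq0$, $\psi\in\Linfty(\mu)$ and every bounded $\varphi\in W^{1,2}_*$
which is continuous outside a proper analytic set.
\end{theorem}
\begin{proof}
We may assume that $\langle\mu,\varphi\rangle=0$. Put
$\phi_j:=|\Lambda^{jL}\varphi|$. This function is bounded and continuous outside
a proper analytic set. With $R_j$ as in Lemma 5.2, it satisfies
$\d\phi_j\wedge\dc\phi_j\leq R_j$. Lemma 5.3 with $i=0$ and (\ref{equi}) give
$$\langle\mu,\phi_j\rangle=c_{\phi_j}\leq m(\phi_j)+C\delta^j\|\varphi\|_*
\leq C\delta^j\|\varphi\|_*.$$
Since $f^*\mu=d\mu$, the operator $\Lambda$ has norm $1$ on $\Lone(\mu)$.
Therefore
\begin{equation}\label{Lone}
\|\Lambda^n\varphi\|_{\Lone(\mu)}\leq C\rho^n\|\varphi\|_*
\quad\mbox{for all }n.
\end{equation}
It remains to write $\langle\mu,(\psi\circ f^n)\varphi\rangle
=\langle\mu,\psi\,\Lambda^n\varphi\rangle$.
\end{proof}

\begin{corollary}
Let $\varphi$ be a real H\"older function, or a function as in Theorem 6.1, with
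$\langle\mu,\varphi\rangle=0$. Assume that $\varphi$ is not of the form
$\psi\circ f-\psi$ with $\psi$ measurable. Then
$n^{-1/2}\sum_{j<n}\varphi\circ f^j$ converges in law, with respect to $\mu$, to
a centered Gaussian variable of positive variance.
\end{corollary}
\begin{proof}
By Theorem 6.1, $\mu$ is ergodic. The Gordin-Liverani theorem, as stated in
\cite[Section 2]{DS}, gives the conclusion for a bounded $\varphi$ as soon as
$\sum\|\Lambda^n\varphi\|_{\Lone(\mu)}<\infty$. In the second case this follows
from (\ref{Lone}). An $s$-H\"older function is at uniform distance
$O(\rho^{sn})$ from a function of Lipschitz norm $O(\rho^{(s-1)n})$. So
(\ref{Lone}) gives $\|\Lambda^n\varphi\|_{\Lone(\mu)}=O(\rho^{sn})$ in the first
case.
\end{proof}

\begin{theorem}
Let $f$, $\mu$ and $\rho$ be as in Theorem 5.1. Put
$v_n:=\log\|(Df^n)^{-1}\|$. Then $\langle\mu_n,e^{v_n}\rangle\leq C\rho^n$. If
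$c>0$ and $e^{2c}\rho<1$, then $\mu\{v_n\geq-cn\}\to0$. In particular, if
$\log^+\|Df^{\pm1}\|$ are $\mu$-integrable, both Lyapunov exponents of $\mu$ are
positive.
\end{theorem}
\begin{proof}
We use Hilbert-Schmidt norms. Write $n=jL+s$ with $0\leq s<L$. Apply Proposition
4.2 to $Q_0:=\Lambda^s\omega$ and put $W:=W_j\circ f^s$. By (\ref{prod}),
$Q_j=\Lambda^n(W\omega)$ and $\langle\mu_n,1/W\rangle\leq1$. Hence
$$\langle\mu_n,e^{v_n}\rangle^2\leq\langle\mu_n,We^{2v_n}\rangle
=2\|Q_j\|\leq C\rho^{2n}.$$

To pass from $\mu_n$ to $\mu$, fix a smooth function $\chi:\R\to[0,1]$ equal to
$0$ on $(-\infty,-2c]$ and to $1$ on $[-c,\infty)$. Put $\psi_n:=\chi(v_n/n)$.
The above estimate gives $m(\Lambda^n\psi_n)\leq Ce^{2cn}\rho^n\to0$. We claim
that $\|\Lambda^n\psi_n\|_*$ is bounded.

Let $u$ be a quasi-p.s.h. function, smooth outside $I$, such that
$u+\log\|Df\|$ is bounded above. It is enough to take a large multiple of
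$\log|z|$ near each point of $I$. In dimension $2$ we have $v_n=v'-v''$, where
$$v':=\log\|Df^n\|+\sum_{j<n}u\circ f^j,\qquad
v'':=\log|\det Df^n|+\sum_{j<n}u\circ f^j.$$
Let $Y$ be a blow-up of $X$ on which $f,\ldots,f^n$ are holomorphic. Consider on
$Y$ the smooth form $\Omega:=C\sum_{j\leq n}f^{j*}\omega$, with $C$ large and
independent of $n$. Outside $I_n$, $Df^n$ is a holomorphic section of
$T^*X\otimes f^{n*}TX$. The curvatures of this bundle and of its determinant are
bounded by a multiple of $\omega+f^{n*}\omega$. So $v'$ and $v''$ are
$\Omega$-p.s.h. there. Being bounded above, they are $\Omega$-p.s.h. on $Y$. The
same is true for $V:=n\log(e^{v'/n}+e^{v''/n})$. Where $v'$ and $v''$ are
smooth, a direct computation gives
$$\Omega+\ddc V\geq\frac1n\,\frac{e^{v_n/n}}{(1+e^{v_n/n})^2}\,
\d v_n\wedge\dc v_n.$$
As $\chi'$ has compact support,
$\d\psi_n\wedge\dc\psi_n\leq Cn^{-1}(\Omega+\ddc V)$. By (\ref{CS}) with $w=1$,
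the form $\d\Lambda^n\psi_n\wedge\dc\Lambda^n\psi_n$ is bounded by the positive
closed current $Cn^{-1}d^{-n}(f^n)_*(\Omega+\ddc V)$. Its mass is bounded,
because
$$\int_Yf^{j*}\omega\wedge f^{n*}\omega
=d^j\int\omega\wedge(f^{n-j})^*\omega\leq Cd^n.$$
This proves the claim.

By (\ref{equi}), we now have for every $k$
$$\mu\{v_n\geq-cn\}\leq\langle\mu,\Lambda^n\psi_n\rangle
\leq\langle\mu_k,\Lambda^n\psi_n\rangle+C\rho^k.$$
The measure $\mu_k$ is absolutely continuous. The functions $\Lambda^n\psi_n$
take values in $[0,1]$ and tend to $0$ in $\Lone$. We let $n\to\infty$ and then
$k\to\infty$.
\end{proof}

\section{Repelling periodic points}

In this section $f$ is not assumed to be tame. A point $y$ is a {\it regular
preimage of order $n$} of $a$ if $f$ is holomorphic and locally invertible at
$y,\ldots,f^{n-1}(y)$ and $f^n(y)=a$. An inverse branch of $f^n$ is {\it
regular} if its values are regular preimages. A repelling periodic point, whose
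orbit is understood to avoid $I$, is {\it generic} if its regular preimages are
not contained in a proper analytic set.

\begin{theorem}
Assume that $d_1=d_t\geq2$ and that {\rm (T1)} holds. Let $A$ be a finite set of
generic repelling periodic points. Assume that for every neighbourhood $U$ of
$A$, some $f^n(U)$ is dense in $X$. Then $f$ is tame and has no neutral measure.
So Theorems 5.1, 6.1, 6.3 and Corollary 6.2 apply to $f$.
\end{theorem}
\begin{proof}
Fix a large common period $r$. At each $a\in A$ choose coordinates $z$ centered
at $a$, with balls $B_a(t):=\{|z|<t\}$, such that $f^r$ has a regular inverse
branch $G_a$ on $B_a(4)$ with $|G_a(z)|\leq|z|/4$. For some $N$, the image of
$\bigcup\overline{B_a(1)}$ under $f^N$ is compact and dense. So every generic
point $x$ has a preimage $z$ of order $N$ in some $\overline{B_a(1)}$.

The fiber $f^{-r}(z)$ has one point in $G_a(\overline{B_a(1)})$ and
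$d^r-1\geq1$ points outside $G_a(B_a(4))$. This gives (T2) for the order $N+r$.
So $f$ is tame and Section 2 applies.

Suppose that $\nu=T\wedge S$ is neutral, and let $\epsilon>0$. By Siu's theorem
\cite{Siu}, the points where $S$ has Lelong number at least $\epsilon$ form a
proper analytic set $Z$. Each $a\in A$ has a regular preimage outside $Z$ whose
order is a multiple of $r$. Indeed, otherwise all its regular preimages would
lie in $\bigcup_{s<r}f^{-s}(Z)$. Compose the corresponding branch on the right
with an iterate of $G_a$. We get regular inverse branches $\gamma_a$ of one
iterate $f^K$, defined on $B_a(4)$, such that $\gamma_a(a)\notin Z$. Put
$$\gamma_{a,j}:=\gamma_a\circ G_a^j,\qquad
m_{a,j}:=\|\gamma_{a,j}^*S\|_{B_a(2)}.$$
The constants $C$ below do not depend on $\epsilon$, $\gamma_a$ or $j$.

We first bound these masses from above. Write $\gamma_a^*S=\ddc v$ on $B_a(4)$.
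Lelong numbers do not depend on the coordinates, so that of $\ddc v$ at $a$ is
less than $\epsilon$. Let $M_j$ be the supremum of $v\circ G_a^j$ on $B_a(3)$.
Its supremum on $B_a(1)$ is at least $M_{j+1}$. By the compactness of normalized
p.s.h. functions, $m_{a,j}\leq C(M_j-M_{j+1})$. As $G_a^j(B_a(3))$ contains
$B_a(e^{-Cj})$, we also have $M_j\geq-C\epsilon j$ for $j$ large. Therefore
\begin{equation}\label{cesaro}
\limsup_{k\to\infty}\frac1k\sum_{j<k}m_{a,j}\leq C\epsilon.
\end{equation}

We now bound them from below. Let $\chi_a\geq0$ be smooth, with compact support
in $B_a(2)$, and equal to $1$ on $B_a(1)$. Put $n:=K+jr$ and
$\varphi:=\sum_a\chi_a\circ\gamma_{a,j}^{-1}$, each term being extended by zero.
Then $\Lambda^n\varphi=d^{-n}\sum_a\chi_a$, so
$\Lambda^{n+N}\varphi\geq d^{-n-N}$ almost everywhere. Applying (\ref{neutral})
to $-\varphi$, we get $\langle\nu,\varphi\rangle\geq d^{-n-N}$.

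On the image of $\gamma_{a,j}$ we can write $g=g_n+d^{-n}g\circ f^n$, where
$g_n$ is smooth and $h_\theta+\ddc g_n=d^{-n}f^{n*}h_\theta$. Hence
$$d^{-N}\leq d^n\langle\nu,\varphi\rangle
=\sum_a\int(\chi_ah_\theta+g\,\ddc\chi_a)\wedge\gamma_{a,j}^*S
\leq C\sum_am_{a,j}.$$
The last inequality follows from Lemmas 2.1 and 2.3. For $\epsilon$ small, this
contradicts (\ref{cesaro}).
\end{proof}

When no curve is contracted, we get an alternative with no other hypothesis.
This covers for instance the maps of $\P^2$ obtained by blowing up six points to
a smooth cubic surface and projecting it from an exterior point. They have
$d_1=d_t=3$.

\begin{corollary}
Assume that $d_1=d_t\geq2$ and that $f$ contracts no curve. Then the conclusions
of Theorem 7.1 hold, or there is a non-empty compact set $K$ with
$f^{-1}(K)\subset K$ which contains no generic repelling periodic point.
\end{corollary}
\begin{proof}
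The fiber $f^{-1}(x)$ depends continuously on $x$. So the image of an open set
is open, and the closure of $\bigcup_nf^{-n}(x)$ is backward invariant. If there
is no set $K$ as above, this closure contains a generic repelling cycle, for
every $x$. The points $x$ associated with a given cycle form the open set
$\bigcup_nf^n(U)$, where $U$ is any small neighbourhood of the cycle. Finitely
many of these sets cover $X$. Let $A$ be the union of the corresponding cycles.
It has arbitrarily small neighbourhoods $U$ with $U\subset f(U)$. The open sets
$f^n(U)$ increase and cover $X$, so one of them is equal to $X$.
\end{proof}

We end with examples. Let $h$ be a quadratic H\'enon map with a repelling fixed
point $z_0$. On $\P^2$ it has one indeterminacy point $p$, and it contracts the
line at infinity to a fixed point $q\neq p$. Let $E$ be the symmetric square of
a quadratic Latt\`es map of $\P^1$. It is an endomorphism of $\P^2$ of degree
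$2$ and has a repelling fixed point. The critical values of all its iterates lie
in one curve $V$. It is expanding for its orbifold metric, and every non-empty
open set is mapped onto $\P^2$ by all large iterates. We conjugate $E$ so that
$q$ is a repelling fixed point of $E$ and $z_0\notin V$.

\begin{proposition}
For $n$ large, $f:=E^n\circ h^n$ has $d_1=d_t=4^n$ and satisfies the hypotheses
of Theorem 7.1. No iterate of $f$ preserves a fibration.
\end{proposition}
\begin{proof}
We have $I=\{p\}$, $I'=\{q\}$ and $f(q)=q$. So (T1) holds and $d_1=d_t=4^n$. Let
$B$ be a small ball centered at $z_0$, away from $V$. For $n$ large we have
$h^{-n}(B)\subset\frac12B$ and $E^n(B)=\P^2$, and at least two inverse branches
of $E^n$ map $B$ into $B$. Hence every point has a preimage in $B$ at which $f$
is holomorphic and open. Moreover $f$ has two regular inverse branches
$G,G':B\to\frac12B$ with disjoint images. The sets $G^j(B)$ shrink to a
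repelling fixed point $a$. So every neighbourhood of $a$ is mapped onto $\P^2$
by some iterate.

Suppose that $a$ is not generic. Let $Z$ be the union of the curves in the
Zariski closure of its regular preimages. Let $Z_0$ be the union of the
components of $Z$ which are not in $V$, and $k:=\deg Z_0$. Infinitely many
regular preimages lie in $B$, so $k\geq1$. The curve $E^{-n}(Z_0)$ is reduced of
degree $2^nk$. Its multiplicity at $q$ is at most $k$, since $E$ is locally
invertible at $q$. Remove from it the line at infinity if necessary. All base
points of $h^{-n}$ lie over $q$, and by Noether's relation their multiplicities
add up to $3(2^n-1)$. So the strict image of this curve under $h^{-n}$ has
degree at least
$$2^n(2^nk-1)-3(2^n-1)k\geq(4^n-2^{n+2})k.$$
Each component of this image contains infinitely many regular preimages of $a$,
hence lies in $Z$. Thus $(4^n-2^{n+2})k\leq k+\deg V$, which is false for $n$
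large.

For the last assertion we argue as in \cite{KPR}. Suppose that
$\phi\circ f^s=R\circ\phi$, where $\phi$ is a non-constant rational function on
$\P^2$ and $R$ is a rational fraction. The function $\phi$ has an indeterminacy
point. Every preimage of such a point at which $f^s$ is holomorphic and open is
again an indeterminacy point of $\phi$. So there is one in $B$. Its images under
the words in $G$ and $G'$ of length divisible by $s$ give infinitely many. This
is absurd.
\end{proof}

\begin{remark}\rm
{\bf (a)} We do not classify the maps which have a neutral measure. In
particular, we do not prove that almost every map in a family $A\circ f$, with
$A\in{\rm Aut}(\P^2)$, satisfies our hypotheses.

{\bf (b)} We do not prove that $\log^+\|Df^{\pm1}\|$ are always
$\mu$-integrable. For this reason the expansion in Theorem 6.3 is stated in
measure.

{\bf (c)} In contrast with the case $d_t>d_1$, one should not expect $\mu$ to be
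the only measure of maximal entropy, see \cite{DLR}.

{\bf (d)} The proof is limited to surfaces. In dimension $k$, with
$d_{k-1}=d_t$, the current $T$ has bidimension $(1,1)$, and substitutes for
Propositions 2.2 and 3.1 would be needed.
\end{remark}

\end{document}
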